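\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Bistable pulsating fronts in slowly oscillating environments of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bistable reaction-diffusion-advection equations in $\R^N$ whose coefficients have a large period $L$. For $N=1$, the speed of the pulsating front is known to tend to the harmonic mean of the local speeds as $L\to+\infty$. We treat every dimension. Under a controllability condition, which holds without drift and for every incompressible drift, pulsating fronts exist in all directions when $L$ is large, and their speeds converge to the effective Hamiltonian of an eikonal equation. If the drift is slower than the local fronts, the error is $O(L^{-1})$ for smooth coefficients and $O(L^{-2/3})$ for Lipschitz reaction and drift. For $N\ge2$, these rates and the intermediate ones are optimal, and fronts may fail to exist without controllability. The proofs use barriers carried by moving balls, together with an invariance property of the effective Hamiltonian.
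\end{abstract}

\section{Introduction and main results}

This paper deals with the equation
\begin{equation}\label{eqL}
u_t=\nabla\cdot\big(A(x/L)\nabla u\big)+q(x/L)\cdot\nabla u+f(x/L,u),\qquad t\in\R,\ x\in\R^N,
\end{equation}
where $N\ge1$ and $L$ is large. The functions $A(y)$, $q(y)$ and $f(y,u)$ are periodic in $y$, by which we always mean $\Z^N$-periodic. The matrix field $A$ is symmetric, positive definite and of class $C^2$, and the drift $q$ is Lipschitz-continuous. The reaction $f:\R^N\times\R\to\R$ is locally Lipschitz-continuous and has a continuous derivative $\partial_uf$. We assume that
\begin{itemize}
\item[(A1)] there is a continuous periodic function $p>0$ such that, for all $y\in\R^N$,
$$f(y,0)=f(y,p(y))=0,\qquad \partial_uf(y,0)<0,\qquad \partial_uf(y,p(y))<0;$$
\item[(A2)] for every $y\in\R^N$, there are $c(y)>0$ and a decreasing function $\psi(\cdot,y)$ such that
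\begin{equation}\label{frozen}
\psi_{\xi\xi}+c(y)\psi_\xi+f(y,\psi)=0\ \hbox{ in }\R,\qquad\psi(-\infty,y)=p(y),\quad\psi(+\infty,y)=0.
\end{equation}
\end{itemize}
By \cite{fm}, $c(y)$ is unique and $\psi(\cdot,y)$ is unique up to shifts. We fix $\psi(0,y)=\frac12\min p$. Again by \cite{fm}, (A2) holds if each $f(y,\cdot)$ has a single zero in $(0,p(y))$ and a positive integral over this interval.

For large $L$, there is a unique periodic function $p_L$ close to $p$ such that $p_L(x/L)$ is a steady state of \eqref{eqL}; see Section~\ref{sec21}. If $p\equiv1$, then $p_L\equiv1$. A \emph{pulsating front} with direction $e\in\Sp$ and speed $c_L\in\R$ is an entire solution $0<U(t,x)<p_L(x/L)$ with the following two properties. First,
\begin{equation}\label{limits}
U\to0\ \hbox{ as }x\cdot e-c_Lt\to+\infty,\qquad U-p_L(x/L)\to0\ \hbox{ as }x\cdot e-c_Lt\to-\infty,
\end{equation}
uniformly in $(t,x)$. Second, for all $k\in\Z^N$,
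\begin{equation}\label{puls}
\begin{cases}
U(t+Lk\cdot e/c_L,\,x+Lk)=U(t,x)&\hbox{if }c_L\neq0,\\
U=U(x),\ \hbox{ and }\ U(x+Lk)\le U(x)\hbox{ when }k\cdot e\ge0,&\hbox{if }c_L=0.
\end{cases}
\end{equation}

Large periods are well understood in one dimension. For $q=0$, $p\equiv1$ and a reaction with a single nondegenerate intermediate zero, Ding, Hamel and Zhao \cite{dhz} constructed pulsating fronts for large $L$. Ding, Hamel and Liang \cite[Theorem~1.2]{dhl} then proved that $c_L$ tends to the harmonic mean of the speeds of the equations with frozen coefficients. They conjectured extensions to drifts and to non-constant stable states. Recently, Ding, Liang and Xu \cite{dlx} reduced the one-dimensional front dynamics with drift to a flow on the circle, for smooth coefficients and $p\equiv1$. They expanded its velocity up to $O(L^{-2})$, and they allow the frozen speed to vanish or change sign. The argument of \cite{dhl} rests on the zero number, and that of \cite{dlx} on describing the interface by a single real number. Neither is available for $N\ge2$, where the interface is curved and may develop corners in the limit.

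For $N\ge2$, pulsating fronts have been constructed for nearly constant coefficients \cite{x} and, with general drifts, for small periods \cite{dx}. Without drift, they exist if all intermediate periodic steady states are unstable \cite{du,gr}, and Ducrot \cite{du} treated a two-dimensional cubic equation with large periods. To our knowledge, the limit of the speeds as $L\to+\infty$ has not been determined for $N\ge2$, and no general existence result covers large periods with a drift. Sharp interface limits such as \cite{bss,g} describe times of order $L$, whereas $c_L$ is determined by letting $t\to+\infty$ first.

\subsection*{Existence of the fronts and convergence of their speeds}

Set $|P|_y=\sqrt{P\cdot A(y)P}$ and
$$H(y,P)=c(y)|P|_y-q(y)\cdot P,\qquad H_\eta(y,P)=H(y,P)+\eta|P|_y .$$
When the coefficients of \eqref{eqL} are frozen at $y$, the planar front with unit normal $n$ has speed $H(y,n)$. For a function $G(y,P)$ which is periodic in $y$, we write
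\begin{equation}\label{infmax}
\ol G(e)=\inf_{\phi\in C^1(\T^N)}\ \max_{y\in\T^N}\ G\big(y,e+\nabla\phi(y)\big),
\end{equation}
where $\T^N=\R^N/\Z^N$. This is the inf-max formula for convex effective Hamiltonians \cite{cipp}. The limit speed will be
$$c_*(e):=\ol H(e).$$
An \emph{$H$-trajectory} is a Lipschitz curve $Z$ such that
\begin{equation}\label{control}
\dot Z=-q(Z)+c(Z)A(Z)^{1/2}\,w(t)\quad\hbox{with }|w(t)|\le1,\ \hbox{ for a.e. }t.
\end{equation}
We use the following controllability condition and, for the rates, a stronger one:
\begin{itemize}
\item[(A3)] every point of $\T^N$ can be reached from every other one by an $H$-trajectory;
\item[(A4)] $H(y,n)>0$ for all $y\in\R^N$ and $n\in\Sp$.
\end{itemize}
Both hold when $q=0$. Condition (A3) also holds for every divergence-free $q$, however large (Lemma~\ref{lem-control}), and for $N=1$ whenever $H(\cdot,1)$ does not vanish.

The rates depend on the regularity of the medium. We take $\alpha=1$ under the standing assumptions, and we may take $\alpha\in(1,2]$ if $q$ and $f$ are of class $C^{1,\alpha-1}_{loc}$. Put
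$$\rho_L=L^{-2\alpha/(2+\alpha)}\ \hbox{ if }N\ge2,\qquad\rho_L=L^{-1}\ \hbox{ if }N=1.$$
In particular, $\rho_L=L^{-1}$ in every dimension for $C^2$ coefficients.

\begin{theo}\label{main}
Let {\rm (A1)-(A3)} hold. There are $L_*>0$ and $C>0$ such that, for all $L\ge L_*$ and $e\in\Sp$:
\begin{itemize}
\item[{\rm (i)}] equation \eqref{eqL} has a pulsating front $U$ with direction $e$, and its speed $c_L(e)$ is unique; if $c_L(e)\neq0$, then $U$ is unique up to time shifts and $c_L(e)\,\partial_tU>0$;
\item[{\rm (ii)}] $\ol{H_{-C\rho_L}}(e)\le c_L(e)\le\ol{H_{C\rho_L}}(e)$, and $c_L(e)\to c_*(e)$ as $L\to+\infty$, uniformly in $e$;
\item[{\rm (iii)}] if {\rm (A4)} holds, then $|c_L(e)-c_*(e)|\le C\rho_L$.
\end{itemize}
\end{theo}

Let us identify $c_*$ in three cases. If $N=1$ and $H(\cdot,1)$ does not vanish, a minimizer in \eqref{infmax} has $1+\phi'$ proportional to $1/H(\cdot,1)$, so that
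$$c_*(1)=\Big(\int_0^1\frac{dy}{H(y,1)}\Big)^{-1}.$$
Thus Theorem~\ref{main} contains \cite[Theorem~1.2]{dhl}, with an error $O(L^{-1})$ under the same hypotheses, and extends it to non-constant stable states.

If $q=0$, Lemma~\ref{lem-var} shows that $c_*$ is the dual of the stable norm of the periodic Riemannian metric $c^{-2}A^{-1}$. The speed is therefore set by the fastest paths and is in general not an average. For instance, $c_*(e)=\max c$ if $A=I$ and $c$ is invariant in the direction $e$.

If $A=I$, $f=f(u)$ and $q$ is divergence-free with zero mean, then $c_*$ is the turbulent flame speed of the $G$-equation \cite{cns,xy}. Averaging in \eqref{infmax} gives $c_*\ge c>0$. Hence moving bistable fronts exist in every such flow when $L$ is large, and the $G$-equation gives their limit speed.

The next result shows that the rates cannot be improved and that the two structural hypotheses cannot be omitted.

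\begin{theo}\label{sharp}
Let $N\ge2$, $A=I$, $p\equiv1$ and $e=e_1$.
\begin{itemize}
\item[{\rm (i)}] For each $\alpha\in[1,2]$, there are $\kappa>0$ and a reaction $f$ with the corresponding regularity such that {\rm (A1)-(A4)} hold with $q=0$, and $c_L(e)\le c_*(e)-\kappa\rho_L$ for all large $L$.
\item[{\rm (ii)}] There are smooth $q$ and $f$ satisfying {\rm (A1)-(A2)} and $H(\cdot,e)>0$ such that, for all large $L$, no pulsating front with direction $e$ exists.
\item[{\rm (iii)}] The same non-existence can occur with $q=0$ if $c$ is allowed to change sign in {\rm (A2)}.
\end{itemize}
\end{theo}

Statements (ii) and (iii) contrast with the one-dimensional case, where \cite{dlx} always provides a moving or a stationary front. Without (A4), our proof only gives $|c_L-c_*|\le C/\log L$, and we do not know the optimal rate. Some loss is to be expected: speeds of exact order $L^{-1/2}$ occur for $N=1$ when the frozen speed touches zero \cite{dlx}.

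\subsection*{Uniform steepness of the fronts}

The last result extends to all dimensions the lower bound on $\partial_tU$ in \cite[Theorem~1.7]{dhl}. It shows that the time a front takes to pass a given point stays bounded as $L\to+\infty$.

\begin{theo}\label{steep}
Let {\rm (A1)-(A4)} hold, and assume that $\partial_uf(y,u)>0$ whenever $f(y,u)=0$ and $0<u<p(y)$. For every $\delta>0$, there are $\beta>0$ and $L_\delta>0$ such that every pulsating front with $L\ge L_\delta$ satisfies
$$\partial_tU(t,x)\ge\beta\quad\hbox{wherever }\ \delta\le U(t,x)\le p_L(x/L)-\delta.$$
\end{theo}

\subsection*{Outline of the paper}

In Section~\ref{sec2}, we build barriers of Fife-McLeod type \cite{fm} whose interface is a moving sphere of radius $rL$. Curvature slows such a sphere by $O(1/(rL))$, and the variation of the medium across it would seem to cost $O(r)$. The key point of Section~\ref{sec3} is that the second error does not accumulate. Indeed, the center obeys the Hamiltonian $H(z+rP/|P|,P)$, whose effective Hamiltonian is exactly $\ol H$. This is an elementary instance of the symplectic invariance known in Mather theory \cite{be}.

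Section~\ref{sec4} proves existence. We bound the width of a solution by comparing it with an equation whose reaction is weakened near $p$. Bounding a width by showing that the leading edge cannot outrun the bulk is an idea familiar from ignition fronts \cite{z}, and the subsequent sliding argument follows \cite{bh}. Theorems~\ref{sharp} and~\ref{steep} are proved in Sections~\ref{sec5} and~\ref{sec6}. The appendix deals with the frozen fronts \eqref{frozen}.

\section{Sub- and super-solutions carried by balls}\label{sec2}

This section uses neither (A3) nor the sign of $c$. In Sections~\ref{sec2}-\ref{sec5}, we set $\ep=1/L$ and replace $u(t,x)$ by $u(Lt,Lx)$. Speeds are unchanged, the period becomes $1$, and the equation reads
\begin{equation}\label{eq}
\ep u_t=\F[u]:=\ep^2\nabla\cdot(A(x)\nabla u)+\ep\,q(x)\cdot\nabla u+f(x,u).
\end{equation}

\subsection{Preliminaries}\label{sec21}

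Fix $M\ge1+\max_{\R^N\times\Sp}|H|$. Fix also $\gamma>0$ and $0<\delta_0<\frac18\min p$ such that
\begin{equation}\label{stable}
\partial_uf(x,u)\le-\gamma\quad\hbox{if }|u|\le3\delta_0\hbox{ or }|u-p(x)|\le3\delta_0 .
\end{equation}
The following facts are proved in the appendix.

\begin{pro}\label{pro-frozen}
{\rm (i)} The map $y\mapsto(\psi(\cdot,y),c(y))$ is Lipschitz-continuous into $C^2_b(\R)\times\R$. In particular, $p$ is Lipschitz-continuous. If $\alpha>1$, then $c\in C^{1,\alpha-1}$.

{\rm (ii)} One has $\psi_\xi<0$ and $|\psi_\xi|+|\psi_{\xi\xi}|\le C\me^{-|\xi|/C}$, with $C$ independent of $y$.

{\rm (iii)} For every $\delta\in(0,\delta_0]$, there is a reaction $\tilde f$ satisfying the standing assumptions and {\rm (A1)-(A2)} with the same $p$, such that $\tilde f=f$ for $u\le p(y)-\delta$ and such that its speeds $\tilde c$ satisfy $\max(\tilde c-c)<0$.
\end{pro}

Let $p^\ep$ be a mollification of $p$ at scale $\ep$. Then $\F[p^\ep]=O(\ep)$, so $p^\ep-C\ep$ and $p^\ep+C\ep$ are a sub- and a super-solution for a large $C$ and all small $\ep$. This gives a periodic steady state $p_L$ with $|p_L-p|\le C\ep$. It is unique within distance $\delta_0$ of $p$, by \eqref{stable}. From now on, $\ep$ is so small that $|p_L-p|\le\delta_0$.

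Let $Q=[t-R,t]\times(x+[-R,R]^N)$. Suppose that $\ep w_t\le\ep^2\nabla\cdot(A\nabla w)+\ep q\cdot\nabla w-\gamma w$ in $Q\cap\{w>0\}$. Then
\begin{equation}\label{relax}
w(t,x)\le(2N+1)\,\me^{-\mu R/\ep}\max_Qw^+,
\end{equation}
with $\mu>0$ independent of $\ep$. Indeed, for small $\mu$, the function $\me^{\mu(t-t')/\ep}+2\sum_i\cosh(\mu(x_i'-x_i)/\ep)$ of $(t',x')$ is a super-solution of the linear equation, and it is at least $\me^{\mu R/\ep}$ on the parabolic boundary of $Q$.

\begin{lem}\label{lem-comp}
Let $V$ be an entire solution and $W$ an entire super-solution of \eqref{eq}, both between $0$ and $p_L$.

{\rm (i)} Assume that, for some $t_0$, one has $V\le2\delta_0$ or $W\ge p_L-2\delta_0$ at each point where $t\le t_0$ and $V>W$. Then $V\le W$ in $\R\times\R^N$.

{\rm (ii)} If $V$ and $W$ satisfy \eqref{limits} with the same direction and with speeds $c_V$ and $c_W$, then $c_V\le c_W$. In particular, the speed of a pulsating front is unique.
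\end{lem}

\begin{proof}
For (i), apply \eqref{relax} to $V-W$ for $t\le t_0$ and let $R\to+\infty$. For $t>t_0$, use the comparison principle. If $c_V>c_W$ in (ii), the hypothesis of (i) holds for very negative $t_0$. Then $V\le W$, which is impossible for large $t$.
\end{proof}

We call $G(z,P)$ a \emph{Hamiltonian} if it is periodic in $z$, positively $1$-homogeneous in $P$, and Lipschitz-continuous on $\R^N\times\Sp$. For $s\in\R$, its \emph{shift} is the Hamiltonian
$$G^s(z,P)=G\big(z+sP/|P|,\,P\big),\qquad G^s(z,0)=0.$$
We call $G$ \emph{convex} if it is convex in $P$. In that case, $G(z,\cdot)$ is the support function of the compact convex set
$$\V_G(z)=\{v:\ v\cdot P\le G(z,P)\hbox{ for all }P\},$$
which is Lipschitz-continuous in $z$ for the Hausdorff distance. A \emph{$G$-trajectory} is a Lipschitz curve with $\dot Z\in\V_G(Z)$ a.e. For $G=H$ and $c>0$, this is \eqref{control}. The $G$-trajectories are uniformly Lipschitz-continuous, and their set is closed under uniform convergence. The projection $\pi_z(v)$ of $v$ onto $\V_G(z)$ is continuous in $(z,v)$. Solving $\dot Z=\pi_Z(v)$ therefore gives a $C^1$ trajectory on $\R$ through any point $z$, with any prescribed velocity $v\in\V_G(z)$ there.

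\subsection{Construction of the barriers}

\begin{lem}\label{lem-ball}
There are $K,\Lambda>0$ with the following property. Let $0<\sigma\le\delta_0$. There are $C^2$ functions $\ul B$ and $\ol B$ of $x,z\in\R^N$ and $r\in[K\ep/\sigma,1]$ such that
\begin{equation}\label{bounds}
\begin{array}{lll}
\ul B\le p(x)-\sigma/2,&\ol B\ge\sigma&\hbox{everywhere},\\[2pt]
\ul B\ge p(x)-2\sigma,&\ol B\le2\sigma&\hbox{if }|x-z|\le r/2,\\[2pt]
\ul B\le0,&\ol B\ge p(x)+\sigma/2\quad&\hbox{if }|x-z|\ge2r.
\end{array}
\end{equation}
Moreover, for each of these two functions and each $(x,z,r)$, there are $\omega\ge0$ and $n\in\Sp$ such that, for all $|v|\le M$ and $b\in\R$,
\begin{align}
\ep(v\cdot\nabla_z+b\,\partial_r)\ul B-\F[\ul B]&<\omega\,\big(v\cdot n+b-H^r(z,n)+\Lambda\sigma\big),\label{sub}\\
\ep\,v\cdot\nabla_z\ol B-\F[\ol B]&>\omega\,\big(v\cdot n-H^{-r}(z,n)-\Lambda\sigma\big),\label{super}
\end{align}
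where $\F$ acts on the variable $x$. Finally, $|p_L-p|\le\sigma/4$ whenever $K\ep\le\sigma$.
\end{lem}

\begin{proof}
Put $\rho=\sigma/K$, so that $\ep\le\ep/r\le\rho$ and $\rho$ is small when $K$ is large. The constants below do not depend on $K$, $\sigma$, $\ep$ or $r$.

Let $\psi^\ep(\xi,x)$ be a mollification of $\psi$ in $x$ at scale $\ep$. Let $\theta$ be smooth, odd and nondecreasing, equal to $\xi$ on $[0,\rho^{-1/2}]$ and constant on $[\rho^{-1/2}+1,+\infty)$, with $|\theta'|+|\theta''|\le C$. By Proposition~\ref{pro-frozen}, the function $\Psi(\xi,x)=\psi^\ep(\theta(\xi),x)$ satisfies $\Psi_\xi\le0$ and
\begin{equation}\label{Psi}
\begin{gathered}
|\Psi_\xi|+|\Psi_{\xi\xi}|\le C\me^{-|\xi|/C},\qquad|\nabla_x\Psi|+|\nabla_x\Psi_\xi|+\ep|D_x^2\Psi|\le C,\\
\|\Psi(\cdot,x)-\psi(\cdot,x)\|_{C^2_b(\R)}\le C\rho.
\end{gathered}
\end{equation}
For each sign and for $x\ne z$, define
$$n=\pm\frac{x-z}{|x-z|},\qquad\xi=\pm\frac{|x-z|-r}{\ep\,|n|_x},\qquad B^\pm=\Psi(\xi,x),\qquad\omega=-\frac{\Psi_\xi(\xi,x)}{|n|_x}.$$
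Where $\Psi_\xi\ne0$, we have $\big||x-z|-r\big|\le C\ep\rho^{-1/2}\le Cr\rho^{1/2}<r/2$. Hence $B^\pm$ extends as a $C^2$ function to $x=z$, where we take $\omega=0$ and any $n$. In the annulus $\big||x-z|-r\big|\le r/2$, the $j$-th derivatives of $1/|n|_x$ in $(x,z)$ are $O(r^{-j})$ for $j\le2$. Therefore, in this annulus,
$$\ep\nabla_x\xi=\frac n{|n|_x}+O(\rho|\xi|),\qquad\ep\nabla_z\xi=-\frac n{|n|_x}+O(\rho|\xi|),\qquad\ep^2D_x^2\xi=O(\rho),$$
and $x=z\pm rn+O(\ep|\xi|)$. The exponential decay in \eqref{Psi} absorbs the powers of $|\xi|$. Using \eqref{frozen}, we obtain at all points
\begin{align*}
\F[B^\pm]&=\Psi_{\xi\xi}+\frac{q(x)\cdot n}{|n|_x}\Psi_\xi+f(x,\Psi)+O(\rho)\\
&=\omega H(x,n)+O(\rho)=\omega H^{\pm r}(z,n)+O(\rho),
\end{align*}
as well as $\ep\nabla_zB^\pm=\omega n+O(\rho)$ and $\ep\partial_rB^+=\omega$.

Choose $\xi_0$ such that $\psi$ is within $\delta_0$ of $0$ or of $p$ for $|\xi|\ge\xi_0$. For $|\xi|\le\xi_0$ and small $\rho$, the number $\omega$ is bounded below by a positive constant. Together with \eqref{stable}, this gives a constant $\Lambda$ such that
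$$\partial_uf(x,B^\pm+s)\le-\gamma+\Lambda\omega\quad\hbox{for }|s|\le\delta_0.$$
Set $\ul B=B^+-\sigma$ and $\ol B=B^-+\sigma$. Then
$$\F[\ul B]\ge\omega\big(H^r(z,n)-\Lambda\sigma\big)+\gamma\sigma-C\rho,\qquad\F[\ol B]\le\omega\big(H^{-r}(z,n)+\Lambda\sigma\big)-\gamma\sigma+C\rho.$$
Since $\sigma=K\rho$, inequalities \eqref{sub} and \eqref{super} hold for large $K$. So do the remaining claims, because $0<B^\pm\le p+C\ep$ and $B^\pm$ is within $C\rho$ of $0$ or $p$ outside the annulus.
\end{proof}

\subsection{Two comparison lemmas}

\begin{lem}\label{lem-low}
Let $0<\sigma\le\delta_0$. Let $Z:[t_0,t_1]\to\R^N$ and $r:[t_0,t_1]\to[K\ep/\sigma,1]$ be Lipschitz-continuous, with $\dot r\ge0$ and
$$\dot Z\cdot n+\dot r\le H^{r}(Z,n)-\Lambda\sigma\quad\hbox{for a.e. $t$ and all }n\in\Sp.$$
If $u\ge0$ is a bounded solution of \eqref{eq} and $u(t_0,\cdot)\ge p-\sigma/2$ in $B(Z(t_0),2r(t_0))$, then $u(t,\cdot)\ge p-2\sigma$ in $B(Z(t),r(t)/2)$ for all $t\in[t_0,t_1]$.
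\end{lem}

\begin{proof}
We have $|\dot Z|\le M$, so $\ul B(x,Z(t),r(t))$ is a sub-solution by \eqref{sub}. The conclusion follows from \eqref{bounds} and the comparison principle.
\end{proof}

When $c>0$, a single ball cannot be kept free of the invading state. The upper bound therefore uses a whole family of balls.

\begin{lem}\label{lem-up}
Let $0<\sigma\le\delta_0$ and $K\ep/\sigma\le r\le1$. Let $G$ be a convex Hamiltonian with $H^{-r}+\Lambda\sigma|P|\le G\le M|P|$. Given $t_0\le t_1$ and $z_1\in\R^N$, set
\begin{align*}
\mathcal D&=\{(t,Z(t)):\ t_0\le t\le t_1,\ Z\hbox{ is a $G$-trajectory with }Z(t_1)=z_1\},\\
\mathcal Q&=\{(t,x):\ |x-z|\le2r\hbox{ for some }(t,z)\in\mathcal D\}.
\end{align*}
Let $u<p+\sigma/2$ be of class $C^{1;2}_{t;x}$ and satisfy \eqref{eq} at the points of $\mathcal Q$. If $u<\sigma$ on $\mathcal Q\cap\{t=t_0\}$, then $u(t_1,z_1)\le2\sigma$.
\end{lem}

\begin{proof}
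By \eqref{bounds}, it suffices to show that $u(t,x)<\ol B(x,z,r)$ on the compact set where $(t,z)\in\mathcal D$ and $|x-z|\le2r$. This holds if $t=t_0$ or $|x-z|=2r$. Suppose that it fails at some $(t,x,z)$, with $t$ minimal. Let $n$ be the vector in \eqref{super} at this point, and choose $v\in\V_G(z)$ with $v\cdot n=G(z,n)$. Let $Z$ be a $C^1$ trajectory with $Z(t)=z$ and $\dot Z(t)=v$.

By concatenation, $(s,Z(s))\in\mathcal D$ for $s\in[t_0,t]$. Hence $u(s,x')<\ol B(x',Z(s),r)$ for $(s,x')$ near $(t,x)$ with $s<t$, and equality holds at $(t,x)$. At this point we get
$$\ep\,v\cdot\nabla_z\ol B\le\ep u_t=\F[u]\le\F[\ol B].$$
This contradicts \eqref{super}, whose right-hand side is nonnegative.
\end{proof}

\section{Convergence of the speeds: proof of Theorem~\ref{main} (ii)-(iii)}\label{sec3}

\subsection{Properties of the effective Hamiltonian}

For a convex Hamiltonian $G$, let $S_G(T,e)$ be the maximum of $e\cdot(Z(T)-Z(0))$ over all $G$-trajectories. The first lemma is classical. We include a proof because $G$ need not be coercive.

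\begin{lem}\label{lem-var}
Let $G$ be a convex Hamiltonian. The value of \eqref{infmax} is unchanged if $\phi$ ranges over periodic Lipschitz functions and the maximum is replaced by an essential supremum. Moreover, $S_G(T,e)\ge T\,\ol G(e)$ for all $T>0$, and $S_G(T,e)/T\to\ol G(e)$ as $T\to+\infty$.
\end{lem}

\begin{proof}
The first claim follows from mollification and Jensen's inequality. For $\phi\in C^1(\T^N)$, integration along a trajectory gives
\begin{equation}\label{along}
\big[e\cdot Z+\phi(Z)\big]_0^T\le T\max_yG(y,e+\nabla\phi(y)).
\end{equation}
Hence $\limsup S_G(T,e)/T\le\ol G(e)$.

Next, let $w(t,z)$ be the maximum of $e\cdot Z(t)$ over trajectories with $Z(0)=z$. Given a trajectory $Z$, a solution of $\dot Y=\pi_Y(\dot Z)$ with any initial point is a trajectory, and $|\dot Y-\dot Z|\le C|Y-Z|$. Thus $w$ is Lipschitz-continuous on $[0,T]\times\R^N$. Since $w(t+s,z)\ge w(t,Z(s))$ for every trajectory starting at $z$, we have $w_t\ge G(z,\nabla w)$ a.e. The function $\phi(z)=T^{-1}\int_0^Tw(t,z)\,dt-e\cdot z$ is periodic, and Jensen's inequality gives
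$$G(z,e+\nabla\phi)\le\frac{w(T,z)-e\cdot z}T\le\frac{S_G(T,e)}T\quad\hbox{a.e.}\qedhere$$
\end{proof}

\begin{lem}\label{lem-shift}
If $G$ and $G^s$ are both convex Hamiltonians, then $\ol{G^s}=\ol G$.
\end{lem}

\begin{proof}
Since $(G^s)^{-s}=G$, it suffices to prove $\ol{G^s}\le\ol G$. Let $W(z)=e\cdot z+\phi(z)$ with $\phi\in C^1(\T^N)$. Let $W_s(z)$ be the maximum (if $s>0$) or the minimum (if $s<0$) of $W(z+h)$ over $|h|\le|s|$. Then $W_s-e\cdot z$ is periodic and Lipschitz-continuous.

Let $W_s$ be differentiable at $z$, and let $h$ be optimal there. The function $W_s-W(\cdot+h)$ has an extremum at $z$, so $P:=\nabla W_s(z)=\nabla W(z+h)$. If $P\neq0$, optimality forces $h=sP/|P|$. Whether or not $P=0$, it follows that
$$G^s(z,\nabla W_s(z))=G(z+h,\nabla W(z+h)).$$
The first claim of Lemma~\ref{lem-var} concludes the proof.
\end{proof}

\begin{lem}\label{lem-control}
Condition {\rm (A3)} holds if $\nabla\cdot q=0$. Under {\rm (A3)}, there are $\eta_0\in(0,\min c)$ and $T_0,C_0>0$ such that, for $|\eta|\le\eta_0$ and $e\in\Sp$:
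\begin{itemize}
\item[{\rm (i)}] $S_{H_\eta}(T,e)\le T\,\ol{H_\eta}(e)+C_0$ for all $T\ge0$;
\item[{\rm (ii)}] for all $z,x\in\R^N$ and $T\ge2T_0$, there is an $H_\eta$-trajectory with $Z(0)=z$, $Z(T)\in x+\Z^N$ and $e\cdot(Z(T)-z)\ge T\,\ol{H_\eta}(e)-C_0$;
\item[{\rm (iii)}] $\ol{H_\eta}(e)-\ol H(e)=O\big(1/\log(1/|\eta|)\big)$ as $\eta\to0$, uniformly in $e$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi$ be the time-one map of $\dot Z=-q(Z)$ on $\T^N$, and let $\eta_1=\frac12\min c$. By adding a small linear function of time to an integral curve, we find $a>0$ such that $z$ is joined to $z'$ in time $1$ by an $H_{-\eta_1}$-trajectory whenever ${\rm dist}(z',\Phi(z))<a$.

Assume that $\nabla\cdot q=0$, and let $\mathcal R\subset\T^N$ be the set reachable from a given point. It contains the open $a$-neighborhood $O$ of the compact set $\Phi(\ol{\mathcal R})$. Since $\Phi$ preserves volume, the open set $O\setminus\Phi(\ol{\mathcal R})$ has measure zero and is thus empty. So $O$ is open and closed, and $\mathcal R=\T^N$.

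Now assume (A3). Given $y,y'\in\T^N$, join $y$ to $\Phi^{-1}(y')$ by a solution of \eqref{control}. Keep the same control $w$, start near $y$, and replace $c$ by $c-\eta$ with $\eta>0$ small. The new curve ends near $\Phi^{-1}(y')$, so it can be continued to any point near $y'$. By compactness, there are $\eta_0>0$ and $T'$ such that any two points of $\T^N$ are joined by an $H_{-2\eta_0}$-trajectory in time at most $T'$.

If we first follow the flow of $-q$ for a time $T_0-T'$, the total duration lies in $[T_0-T',T_0]$. Linear reparametrization on $[0,T_0]$ changes the velocities by $O(T'/T_0)$. Hence, for large $T_0$, any two points are joined by an $H_{-\eta_0}$-trajectory in time exactly $T_0$.

For (i), close an optimal trajectory into a loop of $\T^N$ in time $T_0$. Then apply \eqref{along}, in which the values of $\phi$ at the endpoints cancel, and minimize over $\phi$. For (ii), go from $z$ to the starting point, modulo $\Z^N$, of an optimal trajectory of duration $T-2T_0$. Follow it, then go to $x$ modulo $\Z^N$, and use Lemma~\ref{lem-var}.

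Finally, Gronwall's inequality in \eqref{control} gives $|S_{H_\eta}(T,e)-S_H(T,e)|\le C|\eta|\me^{CT}$. By (i) and Lemma~\ref{lem-var},
$$|\ol{H_\eta}(e)-\ol H(e)|\le\big(C_0+C|\eta|\me^{CT}\big)/T.$$
Taking $T=C^{-1}\log(1/|\eta|)$ proves (iii).
\end{proof}

\subsection{Bounds on the front speeds}

\begin{pro}\label{pro-speed}
Let {\rm (A1)-(A2)} hold. There are $C,L_0>0$ such that, for $L\ge L_0$ and $e\in\Sp$, the speed $c_L$ of any pulsating front with direction $e$ satisfies $\ol{H_{-C\rho_L}}(e)\le c_L\le\ol{H_{C\rho_L}}(e)$.
\end{pro}

\begin{proof}
\emph{Step 1: choice of the radius.} Let first $N\ge2$. With a small $\kappa>0$ to be chosen, set
$$\ell=\ep^{2/(2+\alpha)},\qquad r=\kappa\,\ell^{1-\alpha/2},\qquad\sigma=K\ep/r.$$
Then $\ell^\alpha=\rho_L$ and $\sigma=K\rho_L/\kappa$. Let $c^\ell$ and $q^\ell$ be mollifications of $c$ and $q$ at scale $\ell$, with an even kernel. They differ from $c$ and $q$ by $O(\rho_L)$. Their first derivatives are bounded, and their second derivatives are $O(\ell^{\alpha-2})$. Put
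$$G_\pm(z,P)=\big(c^\ell(z)\pm C_1\rho_L\big)|P|_z-q^\ell(z)\cdot P.$$
For suitable $C_1$ and $C$ depending on $\kappa$, and for large $L$,
\begin{equation}\label{order}
H_{-C\rho_L}\le G_-\le H-\Lambda\sigma|P|,\qquad H+\Lambda\sigma|P|\le G_+\le H_{C\rho_L}\le M|P|.
\end{equation}
For large $L$, we also have $\frac12\min c\le c^\ell\pm C_1\rho_L\le2\max c$. If $|s|\le r$ and $|P|=1$, the chain rule gives
$$D^2_P(G_\pm^s)(z,P)=(D^2_PG_\pm)(z+sP,P)+O(r+r^2\ell^{\alpha-2}),$$
and the error is $O(\kappa)$ with a constant independent of $\kappa$ and $L$. Both Hessians annihilate $P$, by homogeneity, and the one on the right is uniformly positive definite on $P^\perp$. We can therefore fix $\kappa$ so that $G^s_\pm$ is convex for $|s|\le r$.

If $N=1$, we do not mollify, and we take $r=\kappa$ and $\sigma=K\ep/\kappa$. Then \eqref{order} still holds. Convexity now means $G_\pm(z+s,1)+G_\pm(z-s,-1)\ge0$, which is true for small $\kappa$.

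In all cases, Lemma~\ref{lem-shift} gives $\ol{G_-^r}=\ol{G_-}$ and $\ol{G_+^{-r}}=\ol{G_+}$.

\emph{Step 2: comparison.} Let $U$ be a pulsating front. Choose $R$ such that $U(0,x)\ge p(x)-\sigma/2$ for $x\cdot e\le-R$, and $U(0,x)<\sigma$ for $x\cdot e\ge R$.

Take a trajectory $Z$ realizing $S_{G^r_-}(T,e)$. After an integer translation, $-R-3\le Z(0)\cdot e\le-R-2$. By \eqref{order} and Lemma~\ref{lem-low}, $U(T,Z(T))\ge\min p-2\sigma$. In view of \eqref{limits}, the difference $S_{G^r_-}(T,e)-c_LT$ is bounded above in $T$. Hence $c_L\ge\ol{G_-^r}(e)=\ol{G_-}(e)$.

Lemma~\ref{lem-up} with $G=G_+^{-r}$ gives $U(T,z)\le2\sigma$ whenever $z\cdot e\ge R+2+S_{G}(T,e)$. Letting $T\to+\infty$, we get $c_L\le\ol{G_+^{-r}}(e)=\ol{G_+}(e)$. The proposition now follows from \eqref{order}.
\end{proof}

Theorem~\ref{main} (ii) follows from Proposition~\ref{pro-speed} and Lemma~\ref{lem-control} (iii). Under (A4), there is $h>0$ with $H\ge h|P|_y$. Then $(1-\eta/h)H\le H_{-\eta}\le H_\eta\le(1+\eta/h)H$ for $0<\eta<h$. These inequalities pass to \eqref{infmax}, and Theorem~\ref{main} (iii) follows.

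\section{Existence of pulsating fronts: proof of Theorem~\ref{main} (i)}\label{sec4}

In this section, (A1)-(A3) hold. We say that a solution $0\le u\le p_L$ has \emph{position} $\zeta$ if $\zeta$ is a Lipschitz function of time and, for some $D>0$,
\begin{equation}\label{width}
u(t,x)\ge p_L(x)-\delta_0\ \hbox{ if }x\cdot e\le\zeta(t)-D,\qquad u(t,x)\le\delta_0\ \hbox{ if }x\cdot e\ge\zeta(t)+D.
\end{equation}

\subsection{Boundedness of the width}

We first show that closeness to $p_L$ at a single point spreads to a ball whose radius does not depend on $\ep$.

\begin{lem}\label{lem-ignite}
There are $\delta\in(0,\delta_0]$ and $r_0\in(0,1]$ such that the following holds for every $\sigma>0$ and all $\ep$ small enough, depending on $\sigma$. Let $0\le u\le p_L$ solve \eqref{eq} for $t>0$, and let $u(s,x_0)\ge p_L(x_0)-\delta$ with $s\ge1$. Then $u(s+1,\cdot)\ge p-\sigma/2$ in a ball $B(z,r_0)$ with $|z-x_0|\le2M$.
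\end{lem}

\begin{proof}
Let $h=\min_{y,\,|n|=1}c(y)|n|_y$. Fix $\sigma_1\in(0,\delta_0/2]$ with $\Lambda\sigma_1\le h/3$, and let $R=K/\sigma_1$. In the original variables, $p_L-u\ge0$ solves a linear parabolic equation with uniformly bounded coefficients. By the Harnack inequality, there is $\delta$, independent of $\ep$, such that the hypothesis implies $u(s-\ep,\cdot)\ge p-\sigma_1/2$ in $B(x_0,2R\ep)$.

On $[s-\ep,s+1]$, let $\dot Z=-q(Z)$ with $Z(s-\ep)=x_0$, and let $r(t)=R\ep+a(t-s+\ep)$. We have $H^r(Z,n)-\dot Z\cdot n\ge h-Cr$. Thus Lemma~\ref{lem-low} applies for a small fixed $a>0$ and all small $\ep$. With $z=Z(s+1)$, it gives $u\ge p-2\sigma_1\ge p_L-2\delta_0$ in $[s+1-a',s+1]\times B(z,a/4)$, where $a'>0$ is independent of $\ep$. By \eqref{relax}, $p_L-u(s+1,\cdot)$ is exponentially small in $B(z,a/8)$ as $\ep\to0$. We take $r_0=a/8$.
\end{proof}

Let now $u$ be the solution of \eqref{eq} with $u(0,x)=p_L(x)\mathbf 1_{\{x\cdot e\le0\}}$. By comparison,
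\begin{equation}\label{birkhoff}
u(t,x+k)\le u(t,x)\quad\hbox{for all }k\in\Z^N\hbox{ with }k\cdot e\ge0.
\end{equation}

\begin{pro}\label{pro-width}
There is $\ep_*>0$, independent of $e$, such that for $\ep\le\ep_*$ this solution has a position $\zeta$ on some interval $[t_*,+\infty)$.
\end{pro}

\begin{proof}
Take $\delta$ and $r_0$ from Lemma~\ref{lem-ignite}. Proposition~\ref{pro-frozen} (iii) gives $\tilde f$ and $\eta\in(0,\eta_0]$ such that $\tilde f=f$ for $u\le p-\delta/2$ and $\tilde c\le c-2\eta$. Objects attached to $\tilde f$ carry a tilde, and we take $\tilde M\ge M$. Put $G=H_{-\eta}$ and $\lambda=\ol G(e)$, so that $|\lambda|\le M$. Fix $r\le r_0/2$ and $\sigma\le\frac13\min(\delta_0,\tilde\delta_0,1/\Lambda)$ so small that
$$\tilde H^{-r}+\tilde\Lambda\sigma|P|\le G\le H^r-\Lambda\sigma|P|.$$
Let $\ep$ be so small that $\max(K,\tilde K)\ep\le\sigma r$, that $|p_L-p|\le\delta/2$, and that Lemma~\ref{lem-ignite} applies. None of these choices depends on $e$. For $t\ge1$, define
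$$X(t)=\sup\{x\cdot e:\ u(t,x)\ge p_L(x)-\delta\},\qquad\Xi(t)=\sup_{1\le s\le t}\big(X(s)+\lambda(t-s)\big).$$
These functions are locally bounded. Indeed, $u\to0$ as $x\cdot e\to+\infty$ and $p_L-u\to0$ as $x\cdot e\to-\infty$, locally uniformly in $t$.

\emph{Step 1: $u$ is small ahead of $\Xi$.} Let $z_1\cdot e\ge\Xi(t)+D$, and let $\mathcal Q$ be the set of Lemma~\ref{lem-up} for $G$, $z_1$ and the interval $[1,t]$. By Lemma~\ref{lem-control} (i), every $(s,x)\in\mathcal Q$ satisfies
$$x\cdot e\ge z_1\cdot e-\lambda(t-s)-C_0-2\ge X(s)+D-C_0-2.$$
For $D$ large, independently of $t$, this implies $u<\sigma$ on $\mathcal Q\cap\{s=1\}$ and $u<p_L-\delta\le p-\delta/2$ on $\mathcal Q$. So $u$ solves the equation with reaction $\tilde f$ on $\mathcal Q$. Lemma~\ref{lem-up}, applied to $\tilde f$, yields
\begin{equation}\label{ahead}
u(t,x)\le2\sigma\quad\hbox{if }x\cdot e\ge\Xi(t)+D.
\end{equation}

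\emph{Step 2: increments of $\Xi$.} Starting from \eqref{ahead}, apply Lemma~\ref{lem-up} to $f$, with the Hamiltonian $M|P|$ and with $3\sigma$ in place of $\sigma$. For $t'\ge t$, we get $u(t',x)\le6\sigma<p_L(x)-\delta$ if $x\cdot e\ge\Xi(t)+D+2+M(t'-t)$. This bounds $X(t')$, and therefore
\begin{equation}\label{incr}
\lambda(t'-t)\le\Xi(t')-\Xi(t)\le D+2+M(t'-t).
\end{equation}

\emph{Step 3: $u$ is close to $p_L$ behind $\Xi$.} Let $T_1=2T_0+1$, $1\le s\le t-T_1$ and $x\in\R^N$. Lemma~\ref{lem-ignite} gives a point $z$ with $z\cdot e\ge X(s)-1-2M$ such that $u(s+1,\cdot)\ge p-\sigma/2$ in $B(z,2r)$. By Lemma~\ref{lem-control} (ii), a $G$-trajectory on $[s+1,t]$ joins $z$ to a point $x+k$ with $k\in\Z^N$ and
$$(x+k)\cdot e\ge X(s)+\lambda(t-s)-C_2,$$
where $C_2=C_0+3M+1$. Lemma~\ref{lem-low} gives $u(t,x+k)\ge p(x)-2\sigma\ge p_L(x)-\delta_0$. If $x\cdot e\le X(s)+\lambda(t-s)-C_2$, then $k\cdot e\ge0$, and $u(t,x)\ge u(t,x+k)$ by \eqref{birkhoff}. Taking the supremum over $s$, we obtain
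$$u(t,x)\ge p_L(x)-\delta_0\quad\hbox{if }x\cdot e<\Xi(t-T_1)+\lambda T_1-C_2.$$
Together with \eqref{ahead} and \eqref{incr}, this proves \eqref{width} for $t\ge T_1+1$, with a larger $D$. Here $\zeta$ is the piecewise affine interpolation of $\Xi$ at integer times.
\end{proof}

\subsection{Construction of the front}

Fix $\ep\le\ep_*$ and $e$. We call \emph{transition front} an entire solution $0\le U\le p_L$ which has a position $\chi$ on $\R$. By \eqref{relax}, such a solution converges uniformly to $0$ and to $p_L$ as $x\cdot e-\chi(t)\to+\infty$ and $-\infty$, respectively. By the strong maximum principle, $0<U<p_L$. We say that $\chi$ is \emph{moving} if, for one of the two signs and some $a,C>0$,
\begin{equation}\label{moving}
\pm\big(\chi(t+s)-\chi(t)\big)\ge as-C\quad\hbox{for all }t\in\R,\ s\ge0.
\end{equation}

\begin{lem}\label{lem-slide}
Let $U$ and $V$ be transition fronts with the same moving position $\chi$. There is $\tau\in\R$ such that $U(\cdot+s,\cdot)\ge V$ whenever $\pm(s-\tau)\ge0$, with the sign of \eqref{moving}. Moreover, $U(t_n+\tau,x_n)-V(t_n,x_n)\to0$ along a sequence for which $x_n\cdot e-\chi(t_n)$ is bounded.
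\end{lem}

\begin{proof}
We treat the sign $+$; the other case is symmetric. By Lemma~\ref{lem-comp} (i), $U(\cdot+s,\cdot)\ge V$ for large $s$. This inequality fails for very negative $s$. Let $\tau$ be the least number such that it holds for all $s\ge\tau$. Let $\Sigma=\{|x\cdot e-\chi(t)|\le D\}$, with $D$ as in \eqref{width} for $V$.

Suppose that $\inf_\Sigma(U(\cdot+\tau,\cdot)-V)>0$. Since $U_t$ is bounded, for $s$ close to $\tau$ the function $W=U(\cdot+s,\cdot)$ satisfies $W\ge V$ in $\Sigma$ and $W\ge V-\delta_0$ everywhere. Outside $\Sigma$, we thus have $V\le\delta_0$ or $W\ge p_L-2\delta_0$. Lemma~\ref{lem-comp} (i) gives $W\ge V$, which contradicts the choice of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} {\rm (i)}]
Let $\zeta$ be given by Proposition~\ref{pro-width}. Let $\Omega$ be the set of locally uniform limits of $\zeta(t_n+\cdot)-\zeta(t_n)$ along sequences $t_n\to+\infty$. It is nonempty, compact, and invariant under the shifts $\chi\mapsto\chi(t+\cdot)-\chi(t)$. Each $\chi\in\Omega$ is the position of a transition front satisfying \eqref{birkhoff}. Indeed, it suffices to take a limit of $u(t_n+\cdot,k_n+\cdot)$, where $k_n\in\Z^N$ and $|k_n\cdot e-\zeta(t_n)|\le1$.

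\emph{Step 1: either $\Omega$ contains a moving function, or it contains both a function bounded above and a function bounded below.} Suppose that no element of $\Omega$ is bounded above; the other case is symmetric. By compactness, there is $T$ such that $\max_{[-T,T]}\chi>1$ for all $\chi\in\Omega$. Fix $\chi\in\Omega$. Shift invariance gives a sequence $(t_n)_{n\ge0}$ with $|t_{n+1}-t_n|\le T$ and $\chi(t_{n+1})\ge\chi(t_n)+1$. Hence $t_n\to+\infty$ or $t_n\to-\infty$.

In the first case, for $t\ge t_0$, let $n(t)$ be the least index with $t_n\ge t$. Then $t_{n(t)}\le t+T$ and $n(t+s)-n(t)\ge s/T-1$. Since $\chi$ is Lipschitz-continuous, $\chi(t+s)-\chi(t)\ge s/T-C$ for $t\ge t_0$ and $s\ge0$. A limit of shifts of $\chi$ therefore satisfies \eqref{moving} with the sign $+$. The case $t_n\to-\infty$ gives the sign $-$ in the same way.

\emph{Step 2: the first alternative gives a front with nonzero speed.} Let $U$ be a transition front with moving position $\chi$. Apply Lemma~\ref{lem-slide} to $U$ and $V=U(\cdot,\cdot+e_1)$, and call $\tau_1$ the resulting shift. Choose $k_n\in\Z^N$ with $x_n-k_n\in[0,1)^N$, and replace $U$ by a limit of $U(t_n+\cdot,k_n+\cdot)$. This limit is again a transition front with a moving position. The strong maximum principle and uniqueness for the Cauchy problem give $U(t+\tau_1,x)\equiv U(t,x+e_1)$.

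We repeat this for $e_2,\dots,e_N$. The identities already obtained survive each passage to the limit. We end up with a transition front $U$, with position still denoted by $\chi$, and a vector $\tau\in\R^N$ such that
$$U(t+\tau\cdot k,x)=U(t,x+k)\quad\hbox{for all }k\in\Z^N.$$
By \eqref{width}, $|\chi(t+\tau\cdot k)-\chi(t)+k\cdot e|\le2D$ for all $t$ and $k$. Taking the multiples of one $k$ with $k\cdot e\ne0$, we see that $\chi(t)-c_Lt$ is bounded for some $c_L\neq0$. Taking all $k$, we then get $c_L\tau=-e$. So $U$ satisfies \eqref{limits} and \eqref{puls}.

\emph{Step 3: the second alternative gives a stationary front.} Let $U_1$ and $U_2$ be transition fronts satisfying \eqref{birkhoff}, with positions bounded above and below, respectively. After an integer translation of $U_2$, Lemma~\ref{lem-comp} (i) applies to all their time shifts. Hence
$$v_0:=\sup_{t\in\R}U_1(t,\cdot)\le U_2(t',\cdot)\quad\hbox{for all }t'\in\R.$$
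Let $v$ be the solution with initial datum $v_0$. Comparison with the time shifts of $U_1$ and $U_2$ gives $v_0\le v(t,\cdot)\le U_2(0,\cdot)$ for $t\ge0$. Thus $v$ is nondecreasing in time and converges to a steady state between $U_1(0,\cdot)$ and $U_2(0,\cdot)$. This steady state inherits \eqref{birkhoff}, so it is a pulsating front with speed $0$.

\emph{Step 4: uniqueness and monotonicity.} The speed is unique by Lemma~\ref{lem-comp} (ii). Let $U$ and $V$ be pulsating fronts with speed $c_L\ne0$. By \eqref{puls}, the sequence in Lemma~\ref{lem-slide} may be taken bounded. The strong maximum principle then gives $V=U(\cdot+\tau,\cdot)$. For $V=U$, this forces $\tau=0$, so that $c_LU_t\ge0$. The inequality is strict, by the strong maximum principle applied to $U_t$.
\end{proof}

\section{Sharpness: proof of Theorem~\ref{sharp}}\label{sec5}

In all three examples, we take
$$f(y,u)=u(1-u)\big(2u-1+c(y)\big),\qquad|c|<1.$$
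Then \eqref{frozen} holds with speed $c(y)$ and $\psi(\xi)=(1+\me^\xi)^{-1}$. Note that $|\psi''|\le|\psi'|$.

\medskip
\noindent\emph{Proof of {\rm (i)}.} Let $q=0$ and $c(y)=\frac12-\frac14|\sin\pi y_2|^\alpha$. The test function $\phi=0$ and the trajectory $te_1/2$ show that $c_*(e_1)=\frac12$. Let $\ell=\ep^{2/(2+\alpha)}$, so that $\ell^\alpha=\ep^2/\ell^2=\rho_L$. Choose $g\in C_c^\infty((-2,2))$ with $g''=1$ on $[-1,1]$. For a small $a>0$, put $\lambda=\frac12-\frac12a\rho_L$ and
$$W(t,x)=\psi\Big(\frac{x_1-\lambda t}\ep+a\,g\Big(\frac{x_2}\ell\Big)\Big)\quad\hbox{for }|x_2|\le\frac12,$$
extended periodically in $x_2$. A direct computation gives
\begin{align*}
\ep W_t-\F[W]&=|\psi'|\,(\lambda-c+a\rho_Lg'')-a^2\rho_L(g')^2\psi''\\
&\ge|\psi'|\Big(\tfrac12-c+a\rho_L\big(g''-\tfrac12-a(g')^2\big)\Big).
\end{align*}
For $|x_2|\le\ell$, we have $g''=1$ and $c\le\frac12$. For $\ell\le|x_2|\le\frac12$, we have $\frac12-c\ge\frac14(2\ell)^\alpha\ge\frac12\rho_L$. So $W$ is a super-solution if $a$ is small, independently of $L$. Lemma~\ref{lem-comp} (ii) gives $c_L(e_1)\le\lambda$.

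\medskip
\noindent\emph{Proof of {\rm (ii)}.} Let $c\equiv\frac12$ and $q(y)=-g(y_2)e_1-\sin(4\pi y_2)e_2$, where $g\ge0$ is smooth and periodic, vanishes on $[-\frac14,\frac14]$, and satisfies $g(\frac12)=1$. Suppose that a pulsating front exists for some large $L$. The curve $te_1+\frac12e_2$ is an $H_{-1/4}$-trajectory, so $c_L\ge1$ by Proposition~\ref{pro-speed}.

On the other hand, $H_{1/4}$-trajectories satisfy $\pm\dot Z_2>0$ near $Z_2=\pm\frac18$. Those which end on $\{z_2=0\}$ have therefore stayed in $\{|z_2|\le\frac18\}$, where $\dot Z_1\le\frac34$. Lemma~\ref{lem-up}, with $G=H_{1/4}$ and small fixed $r$ and $\sigma$, gives $U(t,(R+\frac34t)e_1)\le2\sigma$ for some $R$ and all $t\ge0$. Hence $c_L\le\frac34$, a contradiction.

\medskip
\noindent\emph{Proof of {\rm (iii)}.} Let $q=0$ and $c(y)=\frac12\cos2\pi y_2$. Fix small $r$ and $\sigma$, and let $L$ be large. By \eqref{sub} and \eqref{super}, the functions
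$$\ul B\big(x,(\tfrac14t-R)e_1,r\big)\quad\hbox{and}\quad\ol B\big(x,(R-\tfrac14t)e_1+\tfrac12e_2,r\big)$$
are a sub- and a super-solution. For large $R$, a pulsating front would lie between them at $t=0$, and hence for all $t\ge0$. Its speed would satisfy both $c_L\ge\frac14$ and $c_L\le-\frac14$.\hfill$\Box$

\section{Uniform steepness: proof of Theorem~\ref{steep}}\label{sec6}

We return to the variables of \eqref{eqL}, and we may assume that $\delta\le\delta_0$. By (A4), $\min_ec_*(e)>0$, so $\partial_tU>0$ for large $L$. By \eqref{limits} and \eqref{puls}, $\partial_tU$ attains a positive minimum on the set $\{\delta\le U\le p_L(x/L)-\delta\}$. Suppose that these minima $\beta_n$ tend to $0$ for some fronts $U_n$ with $L_n\to+\infty$. Let them be attained at $(t_n,x_n)$, with $x_n/L_n\to y$ in $\T^N$.

\emph{Step 1: passage to the limit.} By the Harnack inequality, the functions $\beta_n^{-1}\partial_tU_n(t_n+\cdot,x_n+\cdot)$ are locally bounded in $\{t<0\}$. Along a subsequence, $U_n(t_n+\cdot,x_n+\cdot)$ therefore converges for $t\le0$ to a steady state $V$ of the equation frozen at $y$, with $\delta\le V(0)\le p(y)-\delta$. The normalized derivatives converge to a solution $w\ge0$ of
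\begin{equation}\label{lin}
w_t=\nabla\cdot(A(y)\nabla w)+q(y)\cdot\nabla w+\partial_uf(y,V)\,w,\qquad t<0,\ x\in\R^N.
\end{equation}
By the choice of $\beta_n$, we have $w(t,x)\ge1$ for $x$ in $O=\{\delta<V<p(y)-\delta\}$.

The set $O$ is nonempty, since otherwise \eqref{stable} would force $V\equiv0$ or $V\equiv p(y)$. If $\nabla V=0$ in $O$, then $V$ is a constant intermediate zero of $f(y,\cdot)$. In that case $w(t,\cdot)\ge\me^{(t-s)\partial_uf(y,V)}$ for all $s<t<0$, which is impossible as $s\to-\infty$. Hence
$$m:=\sup_{t<0,\ x\in O}\frac{|\nabla V(x)|}{w(t,x)}\in(0,+\infty).$$
For $\nu\in\Sp$, the function $\partial_\nu V-mw$ solves \eqref{lin} and is bounded above. It can be positive only where $\partial_uf(y,V)\le-\gamma$. By the argument of \eqref{relax}, it is nonpositive. Thus $|\nabla V|\le mw$ everywhere.

\emph{Step 2: a planar stationary front.} Take a maximizing sequence $(s_j,z_j)$ for $m$, and let $\nu_j=\nabla V(z_j)/|\nabla V(z_j)|$. Along a subsequence, $\nu_j\to\nu$ and $V(z_j+\cdot)\to V_\infty$ in $C^2_{loc}$. The numbers $w(s_j,z_j)$ are bounded, so the nonnegative solutions $mw-\partial_{\nu_j}V$ of \eqref{lin} tend to $0$ at $(s_j,z_j)$. By the Harnack inequality,
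$$m\,w(s_j-1,z_j+x)\to\partial_\nu V_\infty(x)\quad\hbox{for all }x\in\R^N.$$
It follows that $|\nabla V_\infty|\le\partial_\nu V_\infty$ everywhere, and that $\partial_\nu V_\infty\ge m$ where $\delta<V_\infty<p(y)-\delta$. So $V_\infty$ is a nondecreasing function of $x\cdot\nu$, and its limits are zeros of $f(y,\cdot)$ outside $(\delta,p(y)-\delta)$. Since $\delta\le V_\infty(0)\le p(y)-\delta$, these limits are $0$ and $p(y)$. Uniqueness of the speed in \eqref{frozen} gives $H(y,-\nu)=0$, which contradicts (A4).\hfill$\Box$

\section{Appendix}

We prove Proposition~\ref{pro-frozen} by the implicit function theorem, as in \cite{dhl}, but in spaces of bounded functions. Let $E^k$ be the Banach space of functions in $C^k(\R)$ whose derivatives of orders $0,\dots,k$ have finite limits at $\pm\infty$. Let $J=[-1,1+\max p]$. Fix $y_0$, and write $\psi_0=\psi(\cdot,y_0)$, $c_0=c(y_0)$ and $g_0=f(y_0,\cdot)$. By the strong maximum principle, $\psi_0'<0$. The map
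$$(w,c,g)\mapsto\big(w''+cw'+g(w),\ w(0)-\tfrac12\min p\big)\in E^0\times\R$$
is of class $C^1$ near $(\psi_0,c_0,g_0)$ in $E^2\times\R\times C^1(J)$. Its derivative in $(w,c)$ at this point is
$$(v,b)\mapsto\big(\mathcal Lv+b\psi_0',\ v(0)\big),\qquad\mathcal Lv=v''+c_0v'+g_0'(\psi_0)v.$$
The operator $\mathcal L$ is a compact perturbation of an invertible one, whose zeroth-order coefficient is at most $-\gamma$. So it is Fredholm of index $0$. Its kernel is $\R\psi_0'$, since the solutions bounded at $+\infty$ form a line. The function $\varphi=\me^{c_0\xi}\psi_0'$ decays exponentially at both ends and solves the adjoint equation. Thus $\int\varphi\,\mathcal Lv=0$, while $\int\varphi\psi_0'>0$. The derivative above is therefore injective, and hence invertible.

We obtain a $C^1$ map $g\mapsto(w_g,c_g)$ on a small ball around $g_0$. Its derivative in a direction $g_1$ is the image of $(-g_1(w_g),0)$ under a uniformly bounded operator. Hence the map is Lipschitz-continuous for the sup norm of $g$. For $g$ close to $g_0$, we have $w_g'<0$ on a large fixed interval and $g'(w_g)\le-\gamma/2$ outside it. The maximum principle for $w_g'$ then shows that $w_g'<0$ in $\R$ and that $w_g'$ decays exponentially, uniformly in $g$. By the equation, so does $w_g''$.

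For $g=f(y,\cdot)$ with $y$ near $y_0$, the limits of $w_g$ are zeros of $g$ close to $p(y_0)$ and $0$, hence equal to $p(y)$ and $0$. By uniqueness, $(w_g,c_g)=(\psi(\cdot,y),c(y))$. Compactness of $\T^N$ now gives (ii) and the Lipschitz continuity in (i). If $f$ is of class $C^{1,\alpha-1}_{loc}$, so is the map $(w,c,y)\mapsto w''+cw'+f(y,w)$, and therefore so is the implicit function. This completes (i).

For (iii), choose $\chi\in C_c^\infty((-\delta,0))$ with $\chi\ge0$ and $\chi\not\equiv0$, and let $f_s(y,u)=f(y,u)-s\chi(u-p(y))$. For small $s$, the construction above gives decreasing fronts for $f_s$, with speeds $c_s(y)$ such that $\partial_sc_s(y)$ is continuous in $(s,y)$. Testing the linearized equation against $\varphi$ gives, for every $y_0$,
$$\partial_sc_s(y_0)\big|_{s=0}=\frac{\int\varphi\,\chi(\psi_0-p(y_0))}{\int\varphi\,\psi_0'}<0.$$
By compactness, $\tilde f=f_s$ has the required properties for small $s>0$.\hfill$\Box$

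\end{document}
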